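\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Gradient regularity for parabolic problems related to the infinity Laplacian, up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lemme}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We show that the viscosity solutions of
$$u_t=|\nabla u|^{\alpha-2}\langle D^2u\,\nabla u,\nabla u\rangle+h\cdot\nabla u\,|\nabla u|^\alpha+f,$$
with $\alpha>-1$ and $h,f$ bounded, have a H\"older continuous spatial gradient. This holds in the interior and, when the domain and the Dirichlet data are $C^2$, up to the lateral boundary. The proof reduces the problem to the interior estimate for infinity harmonic functions, due to Evans and Savin in the plane and to a recent preprint in higher dimensions. The main new tools are a H\"older estimate in time with exponent larger than $1/2$, and a boundary estimate for infinity harmonic functions.
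\end{abstract}

\section{Introduction}

Our subject is the equation
\begin{equation}\label{eq}
u_t=F(\nabla u,D^2u)+h(x,t)\cdot\nabla u\,|\nabla u|^\alpha+f(x,t),\qquad F(p,X)=|p|^{\alpha-2}\langle Xp,p\rangle ,
\end{equation}
in $Q_T=\Omega\times]0,T[$, where $\Omega$ is a bounded domain of $\R^N$ and $N\geq2$.

The exponent $\alpha>-1$ is arbitrary, and $h$ and $f$ are bounded and continuous. For $\alpha=2$ the operator is the infinity Laplacian $\Delta_\infty$. For $\alpha=0$ it is the normalized infinity Laplacian, which governs tug-of-war games \cite{PSSW}.

Demengel \cite{D} proved existence, uniqueness and H\"older continuity for equations of the form (\ref{eq}) when $|p|^{-\alpha}F$ is uniformly elliptic. The infinity Laplacian, which is discussed in the appendix of that paper, is the limit case where ellipticity is lost in all directions but one. To our knowledge, the continuity of the gradient of its parabolic solutions was open even when $N=2$, $h=0$ and $f=0$.

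We prove that for every $\alpha>-1$ the solutions of (\ref{eq}) satisfy
$$|\nabla u(x,t)-\nabla u(y,s)|\leq C\big(|x-y|^\beta+|t-s|^{\beta/2}\big),$$
where $\beta>0$ depends only on $N$ and $\alpha$. Theorem \ref{thint} gives this in the interior. Theorem \ref{thglob} gives it up to the lateral boundary for the Dirichlet problem with $C^2$ data.

The first difficulty is the time variable. For a solution which is Lipschitz in space, scaling predicts the exponent $1/2$ in time. With this exponent the time derivative is as large as the diffusion at every scale. Theorem \ref{thtime} provides a larger exponent, and even Lipschitz continuity in time when $\alpha>0$ and $h=0$, $f=0$. To obtain it we double all the variables and multiply the two viscosity inequalities by different constants. This amounts to running two diffusions with different clocks, and it produces a gain which is quadratic in the time derivative.

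We deduce that in a ball of radius $r$ each time slice of $u$ lies within $Cr^{1+\theta}$ of an infinity harmonic function. Since this error is a power of $r$, one comparison between two scales transfers the elliptic regularity to $u$.

The last difficulty is the boundary, where the required elliptic estimate was missing. Theorem \ref{thhalf} supplies it in a half ball. The solution is trapped between two planes, and we reduce the angle between them in boxes which become thinner and thinner around the direction of the gradient.

We use one deep result without proof, the interior $C^{1,\beta}$ estimate for infinity harmonic functions, stated as (E3) below. For $N=2$ it is the theorem of Evans and Savin \cite{ESa}. For $N\geq3$ it is the main result of the recent preprint \cite{O}, so in those dimensions Theorems \ref{thint} and \ref{thglob} and their corollaries rest on that preprint. Theorems \ref{thtime} and \ref{thhalf} do not use it. Our exponent $\beta$ is not sharp; Aronsson's stationary solution $|x_1|^{4/3}-|x_2|^{4/3}$ shows that the best one is at most $1/3$.

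\bigskip
The normalized flow was studied by Juutinen and Kawohl \cite{JK}, who proved existence, uniqueness and an interior Lipschitz estimate in space. Other homogeneities were treated by Akagi and Suzuki \cite{AS} and by Portilheiro and V\'azquez \cite{PV}.

In the uniformly elliptic case, H\"older estimates for the gradient were obtained by Imbert, Jin and Silvestre \cite{IJS} for operators of $p$-Laplace type, and by Lee, Lee and Yun \cite{LLY} for a class of fully nonlinear operators. These proofs rely on the Krylov--Safonov theory, which does not apply to (\ref{eq}). Time derivative estimates for $p$-Laplace flows with finite $p$ are the subject of \cite{LLYZ,LY}. Our argument in time is a two-point counterpart of the Bernstein method for $u_t$, carried out with the technique of Ishii and Lions \cite{IL}.

For infinity harmonic functions, the results \cite{ESa,O} were preceded by Savin's $C^1$ theorem in the plane \cite{S}, and \cite{O} by the everywhere differentiability theorem of Evans and Smart \cite{ESm}. Lindgren \cite{L} proved differentiability for $\Delta_\infty u=f$ with $f\in C^1$. At the boundary, Wang and Yu \cite{WY} proved differentiability, and $C^1$ regularity in the plane. We know of no earlier H\"older estimate for the gradient at the boundary with general data, even for $\Delta_\infty u=0$ and $N=2$. Our proof follows the scheme of Krylov's boundary estimate \cite{K}, and thin boxes of the kind we use appear in \cite{ESa}. The approximation step uses Jensen's auxiliary equation \cite{J}, which also underlies the convergence rates of \cite{B}.

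\section{Notations and hypotheses}

We write $B_r$ for the ball of center $0$, $B_r^+=B_r\cap\{x_N>0\}$ and $Q_r=B_r\times]-r^2,0[$. The symbols $\nabla$ and $D^2$ act on the space variables. For $p\neq0$ let $V(p)=|p|^{\alpha/2-1}p$. Then $F(p,X)=\langle XV(p),V(p)\rangle$, and
\begin{equation}\label{V}
|V(p')-V(p)|\leq C|p|^{\alpha/2-1}|p'-p|\quad\mbox{if } |p'-p|\leq |p|/2 .
\end{equation}

Only the size of the lower order terms will matter, so we work in the following class.

\begin{defi}
Let $K\geq0$ and $\cR(p)=K(1+|p|^{1+\alpha})$. A continuous function $u$ on an open subset of $\R^{N+1}$ belongs to $\cS(K)$ if both $u$ and $-u$ have the following two properties.
\begin{itemize}
\item[(S1)] If $\varphi\in C^2$ touches the function from above at a point where $\nabla\varphi\neq0$, then $\varphi_t\leq F(\nabla\varphi,D^2\varphi)+\cR(\nabla\varphi)$ at that point.
\item[(S2)] If $\chi(t)+c|x-\bar x|^k$ touches the function from above at $(\bar x,\bar t)$, with $\chi\in C^2$, $c>0$ and $k>\max(2,\frac{2+\alpha}{1+\alpha})$, then $\chi'(\bar t)\leq K$.
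\end{itemize}
\end{defi}

\begin{rema}
The viscosity solutions of (\ref{eq}) belong to $\cS(K)$ with $K=\max(|h|_\infty,|f|_\infty)$. The appendix checks this for the usual definitions.
\end{rema}

\begin{rema}\label{scal}
If $u\in\cS(K)$ and $0<r\leq1\leq m$, the functions
$$m^{-1}u(x_0+rx,\,t_0+r^{2+\alpha}m^{-\alpha}t)\quad\mbox{and}\quad r^{-1}u(x_0+rx,\,t_0+r^2t)$$
belong to $\cS(rK)$.
\end{rema}

A function is infinity harmonic if it is a viscosity solution of $\Delta_\infty w=0$. We use three known results, in which $D$ is a bounded open set.

\begin{itemize}
\item[(E1)] (\cite{J,CEG}.) Continuous data on $\partial D$ have a unique infinity harmonic extension, which is $L$-Lipschitz if the data are. The comparison principle holds. It applies in particular to the cones $c\pm S|x-z|$ with $z\notin D$.

\item[(E2)] (\cite{J}, see also \cite{Lq}.) Let $D\subset B_1$, let $w$ be infinity harmonic in $D$ with Lipschitz boundary data, and let $\eps>0$. There is a continuous function $H$ such that $H=w$ on $\partial D$, $w\leq H\leq w+2\eps$ in $D$, and $H$ is a viscosity supersolution of
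$$\min(|\nabla H|-\eps,\,-\Delta_\infty H)=0 .$$
It is a limit, as $p\to\infty$, of the solutions of $-\Delta_pH_p=\eps^{p-1}$ with the same data.

\item[(E3)] (\cite{ESa} for $N=2$, \cite{O} for $N\geq3$.) There are $\beta_0\in]0,1[$ and $C$, depending only on $N$, such that every bounded infinity harmonic function in $B_1$ satisfies $\|\nabla w\|_{C^{\beta_0}(B_{1/2})}\leq C\osc_{B_1}w$.
\end{itemize}

\section{Regularity in time}

For $d>0$ let $Q^d=\{(x,t)\in Q_T:\ \dist(x,\partial\Omega)>d,\ t>d\}$. We consider exponents $\gamma\in]0,1]$ such that
\begin{equation}\label{gam}
\gamma(1-\alpha)<1,\qquad\mbox{and }\ \gamma\leq 2/3\ \mbox{ if }K>0 .
\end{equation}
Since $\alpha>-1$, some $\gamma>1/2$ is always allowed. If $K=0$, one can take $\gamma=1$ for $\alpha>0$, and any $\gamma<1$ for $\alpha=0$.

\begin{theo}\label{thtime}
Let $u\in\cS(K)$ be bounded in $Q_T$ and let $\gamma$ satisfy (\ref{gam}). Then
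$$|u(x,t)-u(y,s)|\leq C\big(|x-y|+|t-s|^\gamma\big)\quad\mbox{in }Q^d,$$
where $C$ depends only on $N,\alpha,\gamma,K,d$ and $|u|_\infty$.
\end{theo}

Both halves of this estimate come from the next lemma, which is proved at the end of the section. For a function $\varphi(x,t,y,s)$, we denote by $\varphi''[\zeta,\zeta']$ the second derivative at $\eps=0$ of $\varphi(x+\eps\zeta,t,y+\eps\zeta',s)$.

\begin{lemme}\label{two}
Let $u\in\cS(K)$ and $\varphi\in C^2$. Suppose that $u(x,t)-u(y,s)-\varphi$ has a local maximum at a point where $p=\nabla_x\varphi$ and $p'=-\nabla_y\varphi$ are both nonzero. Then, at that point and for all real numbers $\sigma,\sigma'$,
$$\sigma^2\big(\varphi_t-\cR(p)\big)+\sigma'^2\big(\varphi_s-\cR(p')\big)\leq\varphi''[\sigma V(p),\sigma'V(p')].$$
\end{lemme}

We localize with the weight
$$\Gamma(y,s)=\frac1{1-|y|^2}+\frac1{1+s},\qquad (y,s)\in Q_1 .$$
It satisfies $\Gamma\geq1$, $|\nabla\Gamma|\leq2\Gamma^2$, $|\Gamma_s|\leq\Gamma^2$ and $|D^2\Gamma|\leq10\Gamma^3$, and $\Gamma\leq3$ in $Q_{1/2}$. We also set $\omega(r)=2r-r^2/2$ for $r\in[0,1]$ and $\omega(r)=3/2$ for $r\geq1$.

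\begin{prop}\label{lip}
If $u\in\cS(1)$ in $Q_2$ and $\osc u\leq1$, then $u$ is Lipschitz in $x$ in $Q_{1/2}$, with a constant depending only on $N$ and $\alpha$.
\end{prop}

\noindent{\em Proof.} Let $\lambda=M\Gamma(y,s)$ with $M$ large, and $\varrho=\lambda|x-y|$. It is enough to show that $u(x,s)-u(y,s)\leq\omega(\varrho)$ for $(y,s)\in Q_1$ and $|x|\leq3/2$. Suppose that this fails, and let
$$\varphi=\omega(\varrho)+j(t-s)^2+\frac\kappa{|t|}+\frac\kappa{|s|},\qquad -2\leq t<0 .$$
For some small $\kappa>0$, the supremum of $\Phi=u(x,t)-u(y,s)-\varphi$ exceeds a number $m>0$ independent of $j$.

Where $\Phi\geq m$, we have $\varrho<1$, $|t|,|s|\geq\kappa$ and $|t-s|\leq j^{-1/2}$. For $j$ large, uniform continuity keeps $|x-y|$ away from $0$ on that set, so $\Gamma$ is bounded there. Hence $\Phi$ has an interior maximum, at which $0<\varrho<1$ and $1\leq\omega'(\varrho)\leq2$.

At this point let $e=(x-y)/|x-y|$. We have $p=\omega'\lambda e$ and $p'=p-\omega'|x-y|\nabla\lambda$. Since
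$$|\nabla\lambda|\leq2\lambda^2/M,\qquad|\lambda_s|\leq\lambda^2/M,\qquad|D^2\lambda|\leq10\lambda^3/M^2,$$
we get $|p'-p|\leq2\varrho|p|/M$. Take $\zeta=V(p)=|\zeta|e$ and $\zeta'=-V(p')$. By (\ref{V}), $|\zeta+\zeta'|\leq C|\zeta|\varrho/M$. For $M$ large, the derivatives of $\varrho$ in the direction $(\zeta,\zeta')$ therefore satisfy
\begin{align*}
\dot\varrho&=\lambda\,e\cdot(\zeta-\zeta')+|x-y|\nabla\lambda\cdot\zeta'\ \geq\ \tfrac32\lambda|\zeta|,\\
\ddot\varrho&=\frac{\lambda|(\zeta-\zeta')^\perp|^2}{|x-y|}+2(\nabla\lambda\cdot\zeta')\,e\cdot(\zeta-\zeta')+|x-y|\langle D^2\lambda\,\zeta',\zeta'\rangle\ \leq\ \frac{C\lambda^2|\zeta|^2}M,
\end{align*}
where $\perp$ denotes the component orthogonal to $e$. Thus
$$\varphi''[\zeta,\zeta']=-\dot\varrho^2+\omega'\ddot\varrho\leq-\lambda^2|\zeta|^2\leq-c\lambda^{2+\alpha}.$$
Moreover $\varphi_t+\varphi_s\geq-2|x-y||\lambda_s|\geq-2\lambda$. Lemma \ref{two} with $\sigma=1$ and $\sigma'=-1$ gives $c\lambda^{2+\alpha}\leq C(\lambda+\lambda^{1+\alpha})$. This is false for $M$ large, because $\lambda\geq M$ and $2+\alpha>1$. \qed

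The estimate in time is stated in a form which will also serve at the boundary.

\begin{prop}\label{time}
Let $K\leq1$, let $\gamma$ satisfy (\ref{gam}), and let $\Omega$ be any open set. Let $u$ be continuous in $Q_2$ and $1$-Lipschitz in $x$, with $\osc u\leq1$. Assume that $u\in\cS(K)$ in $Q_2\cap(\Omega\times\R)$ and that $u(x,\cdot)$ is $1$-Lipschitz for $x\notin\Omega$. Then
$$|u(x,t)-u(x,s)|\leq C(N,\alpha,\gamma)|t-s|^\gamma\quad\mbox{in }Q_{1/2}.$$
\end{prop}

\noindent{\em Proof.} By (\ref{gam}) we can fix $k\geq4$ so large that
$$\nu=\min\Big(1,\ 1+\alpha-\frac1{k-1}\Big)\quad\mbox{satisfies}\quad\nu>0,\quad\gamma(2-\nu)\leq1 .$$
The condition $\nu>0$ means that $k>\frac{2+\alpha}{1+\alpha}$. For $(y,s)\in Q_1$, $s<t<0$ and $|x|\leq3/2$, let
$$\tau=t-s,\qquad\rho=M\Gamma(y,s)\tau^\gamma,\qquad\xi=\frac{x-y}\rho,\qquad\varphi=\rho\,\Theta(\xi)+\frac\kappa{|t|},$$
where $\Theta(\xi)=k+|\xi|^k$. We claim that, for some $M$ depending only on $N,\alpha,\gamma$, the function $\Phi=u(x,t)-u(y,s)-\varphi$ is nonpositive for every $\kappa>0$. The result follows by taking $x=y$, letting $\kappa\to0$, and doing the same with $-u$. Below, $c$ and $C$ do not depend on $M$ or $\kappa$.

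\medskip
{\em Step 1. The maximum point.} Suppose that $\sup\Phi>m>0$. Where $\Phi\geq m$, we have $|t|\geq\kappa$, $\rho\leq1/4$ and $|x-y|^k\leq\rho^{k-1}$, so that $|x-y|<1/2$. Since $\Theta(\xi)\geq1+|\xi|$, we also have
\begin{equation}\label{low}
\varphi\geq|x-y|+\rho\geq|x-y|+\tau .
\end{equation}
Hence $u(x,t)-u(x,s)\geq m$, and uniform continuity keeps $\tau$ away from $0$. Then $\Gamma$ is bounded, and $\Phi$ has an interior maximum. At this point $x$ and $y$ are in $\Omega$, since otherwise $u(x,t)-u(y,s)\leq|x-y|+\tau$, against (\ref{low}).

We have $p=k|\xi|^{k-2}\xi$. As $u$ is $1$-Lipschitz in $x$, $|p|\leq1$, and so $|\xi|\leq1$. The derivative of $\rho\,\Theta((x-y)/\rho)$ with respect to $\rho$ is $g=k-(k-1)|\xi|^k\in[1,k]$. Set $A=g\gamma\rho/\tau$, so that $A\geq\gamma M$. Then
\begin{equation}\label{der}
\varphi_t\geq A,\qquad\varphi_s\geq-A-k\rho\Gamma,\qquad|p'-p|\leq2k\rho\Gamma,\qquad|p|^\alpha|D^2\Theta(\xi)|\leq C|p|^\nu,
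\end{equation}
the last inequality being for $p\neq0$.

\medskip
{\em Step 2. The gradient is not too small.} Freeze $(y,s)$. If $p=0$, then $x=y$, and $u$ is touched from above at $(x,t)$ by a function as in (S2) whose time derivative is at least $A$. This gives $A\leq1$, which is false for $M$ large. So $p\neq0$, and (S1) gives $A\leq C|p|^\nu/\rho+2$. For $M$ large it follows that
\begin{equation}\label{eta}
\eta:=A\rho|p|^{-\nu}\leq C .
\end{equation}
Let $\eps=\rho\Gamma/|p|$. By (\ref{eta}) and $\nu\leq1$,
$$\frac\eps\eta=\frac{\Gamma|p|^{\nu-1}}A\leq C\,\frac{\Gamma(A\rho)^{1-1/\nu}}A=C\Big(\frac{\Gamma^\nu}{A\rho^{1-\nu}}\Big)^{1/\nu}.$$
Now $A\rho^{1-\nu}\geq\gamma(M\Gamma)^{2-\nu}\tau^{\gamma(2-\nu)-1}\geq\gamma M\Gamma^\nu$. Therefore
\begin{equation}\label{epsi}
\eps\leq C\eta/M .
\end{equation}
In particular $|p'-p|\leq2k\eps|p|\leq|p|/2$ for $M$ large.

\medskip
{\em Step 3. Two different clocks.} Let $\delta\in]0,1]$, $\zeta=(1+\delta)V(p)$ and $\zeta'=V(p')$. By (\ref{V}),
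$$|\zeta-\zeta'|\leq C|p|^{\alpha/2}(\delta+\eps),\qquad|\zeta'|\leq C|p|^{\alpha/2}.$$
A direct computation gives
$$\varphi''[\zeta,\zeta']=\rho^{-1}\langle D^2\Theta(\xi)\,z,z\rangle+g\,\langle D^2_y\rho\,\zeta',\zeta'\rangle,\qquad z=\zeta-\zeta'-(\nabla_y\rho\cdot\zeta')\,\xi .$$
Here $|\nabla_y\rho|\leq2\rho\Gamma\leq2\eps$ and $|D_y^2\rho|\leq10\rho\Gamma^2$. Since $\rho\Gamma^2=\eps^2|p|^2/\rho$ and $2+\alpha\geq\nu$, both $\rho\Gamma^2|p|^\alpha$ and $\rho\Gamma$ are at most $\eps^2|p|^\nu/\rho$. Lemma \ref{two} with $\sigma=1+\delta$ and $\sigma'=1$, together with (\ref{der}), now gives
$$\delta A\leq C\rho^{-1}|p|^\nu(\delta^2+\eps^2)+CK .$$
We multiply by $\rho|p|^{-\nu}=\eta/A$ and use (\ref{epsi}):
$$\delta\eta\leq C\delta^2+\frac{C\eta^2}{M^2}+\frac{CK\eta}A .$$
By (\ref{eta}) we may take $\delta=c\eta$ with $c$ small. For $M$ large, the first two terms on the right are then absorbed, and $\eta A\leq CK$. Since $|p|\leq1$, this implies $A^2\rho\leq CK$.

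If $K=0$ this is absurd. If $0<K\leq1$, then $\gamma\leq2/3$, and $A^2\rho\geq\gamma^2\rho^3/\tau^2\geq\gamma^2M^3$. This is again a contradiction for $M$ large. \qed

\noindent{\em Proof of Theorem \ref{thtime}.} Use the first scaling of Remark \ref{scal}, with $m=1+\osc u$ and $r$ small, around the points of $\overline{Q^d}$. Proposition \ref{lip} gives the Lipschitz bound in $x$. With a smaller $r$ the rescaled function is $1$-Lipschitz in $x$, and Proposition \ref{time} applies with $\Omega=\R^N$. For points which are far apart, the estimate follows from the boundedness of $u$. \qed

\noindent{\em Proof of Lemma \ref{two}.} We apply the theorem on sums \cite[Theorem 3.2]{CIL} in $\R^{N+1}\times\R^{N+1}$. For each $\eps>0$ it gives a limiting superjet of $u$ at $(x,t)$ and a limiting subjet at $(y,s)$, whose spatial Hessians $X$ and $Y$ satisfy
$$\langle X\zeta,\zeta\rangle-\langle Y\zeta',\zeta'\rangle\leq\varphi''[\zeta,\zeta']+\eps(|\zeta|^2+|\zeta'|^2)\quad\mbox{for all }\zeta,\zeta'.$$
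Since $p$ and $p'$ are nonzero, (S1) passes to these jets:
$$\varphi_t-\cR(p)\leq\langle XV(p),V(p)\rangle,\qquad\varphi_s-\cR(p')\leq-\langle YV(p'),V(p')\rangle .$$
Multiply by $\sigma^2$ and $\sigma'^2$ respectively, add, and let $\eps\to0$. \qed

\section{Interior regularity of the gradient}

From now on we fix $\gamma\in]1/2,2/3]$ with $\gamma(1-\alpha)<1$, and we set
$$\theta=\frac{2\gamma-1}{3+\alpha},\qquad\beta=\frac{\theta\beta_0}{1+\theta+\beta_0}.$$

\begin{theo}\label{thint}
Let $u\in\cS(K)$ be bounded in $Q_T$. Then $u$ is differentiable in $x$, and
$$|\nabla u(x,t)-\nabla u(y,s)|\leq C\big(|x-y|^\beta+|t-s|^{\beta/2}\big)\quad\mbox{in }Q^d,$$
where $C$ depends only on $N,\alpha,K,d$ and $|u|_\infty$.
\end{theo}

\begin{cor}\label{liou}
If $u_t=F(\nabla u,D^2u)$ in $\R^N\times]-\infty,0[$ and $|u|\leq C(1+|x|+|t|^{1/2})$, then $u$ is an affine function of $x$ alone.
\end{cor}

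We first show that a function of the class which varies little in time is close to an infinity harmonic function, with a power rate.

\begin{prop}\label{app}
Let $D=B_1$ or $D=B_1^+$, and let $\delta>0$. Let $v$ be continuous on $\overline D\times[-1,0]$ and $L$-Lipschitz in $x$. Assume that $v\in\cS(\delta)$ in $D\times]-1,0[$ and that $|v(x,t)-v(x,0)|\leq\delta$ everywhere. If $w$ is the infinity harmonic function equal to $v(\cdot,0)$ on $\partial D$, then
$$|v(\cdot,0)-w|\leq C(N,\alpha,L)\,\delta^{1/(3+\alpha)}\quad\mbox{in }D .$$
\end{prop}

\noindent{\em Proof.} We may assume that $v(0,0)=0$, so that $|w|\leq L$, and that $\delta$ is small. Let $\eps=C_1\delta^{1/(3+\alpha)}$, with $C_1\geq1$ to be chosen. Let $H$ be given by (E2), and set $W=\phi(H)$ with $\phi(s)=s-\eps s^2/2$. On the range of $H$ we have $1/2\leq\phi'\leq3/2$.

A subjet $(p,Y)$ of $W$ has the form $p=\phi'q$, $Y=\phi'Z-\eps\,q\otimes q$, where $(q,Z)$ is a subjet of $H$. Since $|q|\geq\eps$ and $\langle Zq,q\rangle\leq0$, we obtain
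\begin{equation}\label{strict}
|p|\geq\eps/2,\qquad F(p,Y)\leq-\eps|p|^\alpha|q|^2\leq-c\,\eps^{3+\alpha}.
\end{equation}
The same bounds on $|p|$ and $F(p,Y)$ hold for limiting subjets.

Let $m=\max(v(\cdot,0)-W)$, and suppose that $m>\eps L^2+\delta$. The function $v(x,t)-W(x)+3\delta t$ has a maximum which is at least $m$. It is at most $\eps L^2+\delta$ when $x\in\partial D$, and at most $m-2\delta$ when $t=-1$. So for $\kappa$ small, and then $j$ large,
$$v(x,t)-W(y)+3\delta t-\frac\kappa{|t|}-\frac j2|x-y|^2$$
has an interior maximum. There $p=j(x-y)$ satisfies $|p|\leq L$. The theorem on sums gives matrices $X\leq Y$, and (S1) and (\ref{strict}) yield
$$-3\delta\leq F(p,X)+C\delta\leq-c\,\eps^{3+\alpha}+C\delta .$$
This is false if $C_1$ is large. Hence $v(\cdot,0)\leq W+\eps L^2+\delta\leq w+C\eps$. The lower bound follows by considering $-v$. \qed

\noindent{\em Proof of Theorem \ref{thint}.} Theorem \ref{thtime} holds in $Q^{d/4}$. Let $(x_0,t_0)\in Q^{d/2}$, let $r$ be small, and set
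$$v(x,t)=r^{-1}u(x_0+rx,\,t_0+r^2t).$$
Then $v\in\cS(rK)$, it is Lipschitz in $x$ uniformly in $r$, and $|v(x,t)-v(x,0)|\leq Cr^{2\gamma-1}$. Proposition \ref{app}, with $\delta=Cr^{2\gamma-1}$, gives an infinity harmonic function $w$ of bounded oscillation in $B_1$ such that $|v(\cdot,0)-w|\leq Cr^\theta$. Let
$$\cE(x_0,\rho)=\inf_{P\ {\rm affine}}\ \sup_{\Omega\cap B_\rho(x_0)}|u(\cdot,t_0)-P| .$$
Applying (E3) to $w$ and scaling back, we get
\begin{equation}\label{twoscale}
\cE(x_0,\rho)\leq C\big(r^{1+\theta}+\rho^{1+\beta_0}r^{-\beta_0}\big)\quad\mbox{for }\rho\leq r/2 .
\end{equation}
For small $\rho$, the choice $r=\rho^{(1+\beta_0)/(1+\theta+\beta_0)}$ is allowed, and it gives $\cE(x_0,\rho)\leq C\rho^{1+\beta}$. By Campanato's characterization of H\"older spaces, $u(\cdot,t_0)$ is bounded in $C^{1,\beta}$, uniformly in $t_0$.

Finally, comparing the gradients with difference quotients of step $\rho$, we have
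\begin{equation}\label{interp}
|\nabla u(x,t)-\nabla u(x,s)|\leq C\big(\rho^{-1}|t-s|^\gamma+\rho^\beta\big).
\end{equation}
We take $\rho=|t-s|^{1/2}$ and use $2\gamma-1\geq\beta$. \qed

\noindent{\em Proof of Corollary \ref{liou}.} The functions $R^{-1}u(Rx,R^2t)$, $R\geq1$, belong to $\cS(0)$ and are uniformly bounded in $Q_2$. Apply Theorems \ref{thtime} and \ref{thint} to them. In $Q_R$, the H\"older seminorm of $\nabla u$ is at most $CR^{-\beta}$, and the $\gamma$-H\"older seminorm of $u$ in time is at most $CR^{1-2\gamma}$. Now let $R\to\infty$. \qed

\section{The case of a half ball}

This section is purely elliptic, and it uses only comparison with cones. All its constants are absolute.

\begin{theo}\label{thhalf}
There are $\beta_1\in]0,1[$ and $C$ with the following property. Let $w$ be $L$-Lipschitz on $\overline{B_1^+}$ and infinity harmonic in $B_1^+$. Assume that $w(x)=a\cdot x$ on $\{x_N=0\}$, for some vector $a$ with $a_N=0$. Then there is $b\in[-L,L]$ such that
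$$|w(x)-a\cdot x-b\,x_N|\leq CL\,x_N|x|^{\beta_1}\quad\mbox{in }B_1^+ .$$
\end{theo}

We may assume that $L=1$, so that $|a|\leq1$. For $b\in[-1,1]$ let
$$q_b=a+b\,e_N,\qquad P_b(x)=q_b\cdot x,\qquad S_b=|q_b|,$$
where $e_N$ is the last vector of the canonical basis, and let $n_b=q_b/S_b$ when $b\neq0$. We write
\begin{equation}\label{wedge}
|q\wedge v|^2=|q|^2|v|^2-(q\cdot v)^2=(|q||v|-q\cdot v)(|q||v|+q\cdot v).
\end{equation}
Thus $|q\wedge v|$ is $|q|$ times the length of the component of $v$ orthogonal to $q$.

To an interval $I=[b_1,b_2]\subset[-1,1]$ we attach the numbers
$$\lambda=b_2-b_1>0,\qquad\bar b=\max(|b_1|,|b_2|),\qquad\mu=(\lambda\bar b)^{1/2},$$
and the following norm and boxes:
$$\|v\|_I=|v|+\mu^{-1}\max_{b\in I}|q_b\wedge v|,\qquad Z_R(I)=\{x:\ x_N\geq0,\ \|x\|_I\leq R\}.$$
Since $\lambda\leq2\bar b$, we have $\lambda\leq\sqrt2\mu$ and $\mu\leq\sqrt2\,\bar b$. It follows that
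\begin{equation}\label{norm}
\|v\|_I\leq3|v|+\mu^{-1}|q_b\wedge v|\quad\mbox{for every }b\in I .
\end{equation}
In particular $\|v\|_I\leq3\|v\|_{I'}$ when $I'\subset I$. We also have $|v|\leq\|v\|_I\leq4|v|/\lambda$.

The theorem follows by iterating the next lemma, whose proof is given afterwards.

\begin{lemme}\label{step}
There are $\delta,c_1\in]0,1/4[$ with the following property. If $R\leq1$ and $P_{b_1}\leq w\leq P_{b_2}$ in $Z_R(I)$, then there is an interval $I'=[b_1',b_2']\subset I$ of length $(1-\delta)\lambda$ such that $P_{b_1'}\leq w\leq P_{b_2'}$ in $Z_{c_1R}(I)$.
\end{lemme}

\noindent{\em Proof of Theorem \ref{thhalf}.} The Lipschitz bound gives $P_{-1}\leq w\leq P_1$. Since $Z_{c_1R/3}(I')\subset Z_{c_1R}(I)$, the lemma yields nested intervals $I_j$ of length $\lambda_j=2(1-\delta)^j$, such that $w$ lies between the two corresponding planes in $Z_{R_j}(I_j)$, with $R_j=(c_1/3)^j$. This box contains the half ball of radius $\lambda_jR_j/4$. If $b$ is the common point of the $I_j$, then $|w-P_b|\leq\lambda_jx_N$ in that half ball. Both $\lambda_j$ and $\lambda_jR_j$ are geometric sequences, which gives the result. \qed

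\noindent{\em Proof of Lemma \ref{step}.} Replacing $(w,a,I)$ by $(-w,-a,-I)$ if necessary, we assume that $b_2=\bar b$. We drop the index $I$ and write
$$q=q_{b_2},\qquad P=P_{b_2},\qquad S=S_{b_2},\qquad E=\lambda\bar b/S=\mu^2/S .$$
Then $E\leq2S$, and $S_b\leq S$ for all $b\in I$. Splitting $v$ along $q$ and orthogonally to $q$, we find
\begin{equation}\label{vN}
|v_N|\leq3(\bar b/S)\|v\|,\qquad\lambda|v_N|\leq3E\|v\| .
\end{equation}
If $b\in[b_2-\lambda/4,b_2]$, then $b\geq\bar b/2$, and so
\begin{equation}\label{nb}
S_b\geq S/2,\qquad\|n_b\|\leq3,\qquad(n_b)_N\geq\bar b/(2S).
\end{equation}

Let $\delta$ be small, $r=\delta^2R$ and $b=b_2-\delta\lambda$. The constants $C$ below do not depend on $\delta$. We have $S^2-S_b^2\leq2\delta\mu^2$, hence $S-S_b\leq2\delta E$. For $z$ with $z_N=0$ and $\|z\|\leq\delta r$, consider the thin sector
$$G_z=\{x:\ |x-z|<r,\ q\cdot(x-z)>S_b|x-z|\}.$$
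It lies in $\{x_N>0\}$, because $q\cdot v>S_b|v|\geq q_b\cdot v$ implies $v_N>0$. By (\ref{wedge}),
\begin{equation}\label{sector}
|q\wedge(x-z)|\leq\sqrt{2\delta}\,\mu r\quad\mbox{for }x\in\overline{G_z}.
\end{equation}
By (\ref{norm}), it follows that $\overline{G_z}\subset Z_{5r}\subset Z_R$. Let $\cC_z(x)=P(z)+S_b|x-z|$. We distinguish two cases.

\medskip
{\em First case: for every such $z$, $w\leq\cC_z$ on $\overline{G_z}\cap\partial B_r(z)$.}

On the rest of $\partial G_z$ we have $\cC_z=P\geq w$. So $w\leq\cC_z$ in $G_z$. The points $z+tn_b$ with $0<t<r$ lie in $G_z$, and there $\cC_z=P_b$. By (\ref{vN}) and (\ref{nb}), every $x\in Z_{\delta r/20}$ can be written $z+tn_b$ with $z_N=0$, $0\leq t\leq6\|x\|$ and $\|z\|\leq19\|x\|$. Hence $w\leq P_b$ in $Z_{\delta r/20}$, and we take $I'=[b_1,b_2-\delta\lambda]$.

\medskip
{\em Second case: for some such $z$ there is $y\in\overline{G_z}\cap\partial B_r(z)$ with $w(y)>\cC_z(y)$.}

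Since $P(y)\leq P(z)+Sr$, we then have
\begin{equation}\label{near}
w(y)\geq P(y)-2\delta Er .
\end{equation}
We shall show in three steps that the lower plane can be raised.

\medskip
{\em Step 1. In $Z_R$ we have $w\geq\cC$, where $\cC(x)=w(y)-(S+\delta E)|x-y|$.}

On $\{x_N=0\}$ we have $\cC(x)\leq P(y)-S|x-y|\leq P(x)=w(x)$. Also $\cC(y)=w(y)$. By comparison in the interior of $Z_R$ with the point $y$ removed, it remains to consider the points of $Z_R$ with $\|x\|=R$.

Suppose that $\cC(x)>w(x)$ at such a point, and let $v=y-x$. Using $w(y)\leq P(y)$, $w(x)\geq P_{b_1}(x)$ and (\ref{vN}), we get
$$\delta E|v|+\big(S|v|-q_{b_1}\cdot v\big)\leq\lambda y_N\leq CEr .$$
Both terms on the left are nonnegative. So $|v|\leq Cr/\delta$ and, by (\ref{wedge}),
$$|q_{b_1}\wedge v|^2\leq2S|v|\cdot CEr\leq C\mu^2r^2/\delta .$$
By (\ref{norm}), $\|x\|\leq\|y\|+\|v\|\leq Cr/\delta=C\delta R$. This is a contradiction for $\delta$ small.

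\medskip
{\em Step 2. With $r'=\sqrt\delta\,r$, we have}
\begin{equation}\label{flat}
w\geq P-C\sqrt\delta\,Er'\quad\mbox{in }Z_{r'} .
\end{equation}

Let $x\in Z_{r'}$ and $v=y-x=(y-z)+(z-x)$. For $\delta$ small, $r/2\leq|v|\leq2r$ and $q\cdot v\geq0$. By (\ref{sector}), $|q\wedge v|\leq C\sqrt\delta\,\mu r$. Then (\ref{wedge}) gives $S|v|-q\cdot v\leq C\delta Er$. Step 1 and (\ref{near}) now yield $w(x)\geq P(x)-C\delta Er$, which is (\ref{flat}).

\medskip
{\em Step 3. With $b'=b_2-\lambda/4$ and $c_0$ small, we have $w\geq P_{b'}$ in $Z_{c_0r'}$.}

Let $x_0\in Z_{c_0r'}$ and $y'=x_0+c_0r'n_{b'}$. By (\ref{nb}), $\|y'\|\leq4c_0r'$ and $\lambda y'_N\geq c_0Er'/2$. The cone
$$\cC'(x)=P_{b'}(y')-S_{b'}|x-y'|$$
lies below $P_{b'}$ and equals it at $x_0$. So it is enough to show that $\cC'\leq w$ on $\partial Z_{r'}$ and at $y'$. This is clear on $\{x_N=0\}$. At $y'$, (\ref{flat}) gives
$$w(y')-P_{b'}(y')\geq\big(c_0/8-C\sqrt\delta\big)Er',$$
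which is nonnegative if $\delta$ is small in terms of $c_0$.

Suppose finally that $\cC'(x)>w(x)$ at a point of $Z_{r'}$ with $\|x\|=r'$. Let $v=y'-x$, so that $|v|\leq2r'$. By (\ref{flat}) and $P\geq P_{b'}$,
\begin{equation}\label{gap}
S_{b'}|v|-q_{b'}\cdot v\leq C\sqrt\delta\,Er'.
\end{equation}
Hence $|q_{b'}\wedge v|\leq C\delta^{1/4}\mu r'$, and the component of $v$ orthogonal to $n_{b'}$ has length at most $C\delta^{1/4}(\bar b/S)r'$. Since $x_N\geq0$, we also have $v_N\leq y'_N\leq Cc_0(\bar b/S)r'$. As $(n_{b'})_N\geq\bar b/(2S)$, these two bounds give
$$v\cdot n_{b'}\leq C(c_0+\delta^{1/4})\,r'.$$
By (\ref{gap}) and $E\leq2S$, the same bound holds for $|v|$, and by (\ref{norm}) it holds for $\|v\|$. Therefore $\|x\|\leq C(c_0+\delta^{1/4})r'$, with $C$ independent of $c_0$ and $\delta$. This is a contradiction if we choose first $c_0$ and then $\delta$ small enough.

Since $b'\geq b_1+\delta\lambda$, in the second case we can take $I'=[b_1+\delta\lambda,b_2]$. \qed

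\section{Regularity up to the lateral boundary}

We now assume that $\Omega$ is of class $C^2$, and that $\psi\in C^2(\R^N\times[0,T])$ is bounded together with its derivatives up to order two.

\begin{theo}\label{thglob}
There is $\beta'>0$, depending only on $N$ and $\alpha$, with the following property. Let $u$ be bounded and continuous on $\overline\Omega\times]0,T[$. Assume that $u\in\cS(K)$ in $Q_T$ and that $u=\psi$ on $\partial\Omega\times]0,T[$. Then, for every $d>0$,
$$|\nabla u(x,t)-\nabla u(y,s)|\leq C\big(|x-y|^{\beta'}+|t-s|^{\beta'/2}\big)\quad\mbox{in }\overline\Omega\times]d,T[,$$
where $C$ depends only on $N,\alpha,K,d,\Omega,|u|_\infty$ and $\|\psi\|_{C^2}$.
\end{theo}

Applied to functions which do not depend on $t$, this gives a result for the stationary problem.

\begin{cor}
Let $f$ be bounded and continuous in $\Omega$. Every viscosity solution $u\in C(\overline\Omega)$ of $F(\nabla u,D^2u)=f$ with $C^2$ boundary data belongs to $C^{1,\beta'}(\overline\Omega)$. In particular this holds for infinity harmonic functions.
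\end{cor}

We begin by extending Theorem \ref{thtime} to the boundary, by means of a barrier.

\begin{prop}\label{bar}
Under the assumptions of Theorem \ref{thglob}, extend $u$ by $\psi$ for $x\notin\Omega$. Then, for every $d>0$,
$$|u(x,t)-u(y,s)|\leq C\big(|x-y|+|t-s|^\gamma\big)\quad\mbox{in }\R^N\times]d,T[ .$$
\end{prop}

\noindent{\em Proof.} Let $z\in\partial\Omega$, $t_0\in[d,T[$ and $m=1+\osc u$. Consider
$$W(x,t)=\psi(z,t_0)+m\,\omega(M|x-z|)+\big(|\psi_t|_\infty+2m/d\big)(t_0-t)$$
in the cylinder $(\Omega\cap B_{1/M}(z))\times]t_0-d/2,t_0[$. For $M$ large, $W\geq u$ on its parabolic boundary. Inside, $W$ is smooth, $mM\leq|\nabla W|\leq2mM$, and
$$F(\nabla W,D^2W)=-mM^2|\nabla W|^\alpha\leq-cM^{2+\alpha}.$$
So $W_t>F(\nabla W,D^2W)+\cR(\nabla W)$ for $M$ large. By (S1), $u-W-\kappa/(t_0-t)$ has no interior maximum for any $\kappa>0$, and therefore $u\leq W$. Arguing in the same way with $-u$, we obtain
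\begin{equation}\label{blip}
|u(x,t)-\psi(z,t_0)|\leq C\big(|x-z|+t_0-t\big)\quad\mbox{for }x\in\Omega,\ t_0-d/2\leq t\leq t_0 .
\end{equation}

Let $x_0\in\Omega$ be at a small distance $r$ from $\partial\Omega$, and let $z$ be a nearest boundary point. By (\ref{blip}), the function $r^{-1}(u(x_0+rx,t_0+r^2t)-\psi(z,t_0))$ is bounded in $Q_1$, uniformly in $r$. It belongs to $\cS(K)$, so Theorem \ref{thtime} bounds the Lipschitz constant of $u(\cdot,t_0)$ near $x_0$. Together with the interior estimate, this shows that the extension is uniformly Lipschitz in $x$ for $t\geq d$. Since $d$ is arbitrary, the estimate in time follows from Proposition \ref{time}, after the first scaling of Remark \ref{scal}. \qed

\noindent{\em Proof of Theorem \ref{thglob}.} We use Proposition \ref{bar} with $d/2$ in place of $d$. Fix $t_0\in]d,T[$ and keep the notation $\cE$ of Section 4. Inequality (\ref{twoscale}) now holds with a uniform constant whenever $r$ is small and $B_r(x_0)\subset\Omega$.

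\medskip
{\em Step 1. Boundary points.} Let $z\in\partial\Omega$, and rotate the axes so that the inner normal at $z$ is $e_N$. There is $C_0$ such that, for small $r$,
$$\partial\Omega\cap B_{2r}(z)\subset\{x:\ |(x-z)_N|<C_0r^2\}.$$
With $z_r=z+C_0r^2e_N$, the half ball $z_r+B_r^+$ is then contained in $\Omega$. Set
$$v(x,t)=r^{-1}\big(u(z_r+rx,\,t_0+r^2t)-\psi(z,t_0)\big).$$
By Proposition \ref{app} in $B_1^+$, we have $|v(\cdot,0)-w|\leq Cr^\theta$, where $w$ is infinity harmonic with the boundary values of $v(\cdot,0)$.

Let $a$ be the tangential part of $\nabla\psi(z,t_0)$. Each point of the flat side of $z_r+B_r^+$ is within $Cr^2$ of $\partial\Omega$. Since $u$ is Lipschitz in $x$ and $\psi$ is $C^2$, we have $|v(x,0)-a\cdot x|\leq C_1r$ on $\{x_N=0\}\cap\overline{B_1}$. The function
$$g(x)=\max\big(v(x,0)-C_1r,\ \min(a\cdot x,\ v(x,0)+C_1r)\big)$$
is uniformly Lipschitz, equals $a\cdot x$ on the flat side, and is within $C_1r$ of $v(\cdot,0)$. By (E1), the infinity harmonic function in $B_1^+$ with boundary values $g$ is within $C_1r$ of $w$, and Theorem \ref{thhalf} applies to it. Thus, for some linear function $P$ of bounded slope,
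$$|v(x,0)-P(x)|\leq C\big(r^\theta+|x|^{1+\beta_1}\big)\quad\mbox{in }B_1^+ .$$

If $r^2\leq\rho\leq cr$, each point of $\Omega\cap B_\rho(z)$ is within $Cr^2$ of $z_r+B^+_{C\rho}$. Scaling back and using the Lipschitz bound, we get
$$\cE(z,\rho)\leq C\big(r^{1+\theta}+\rho^{1+\beta_1}r^{-\beta_1}\big).$$
For small $\rho$, the choice $r=\rho^{(1+\beta_1)/(1+\theta+\beta_1)}$ is allowed. It gives
\begin{equation}\label{bdry}
\cE(z,\rho)\leq C\rho^{1+\beta_2},\qquad\beta_2=\frac{\theta\beta_1}{1+\theta+\beta_1}\leq\theta .
\end{equation}

\medskip
{\em Step 2. All points.} Let $x_0\in\overline\Omega$, let $\rho$ be small, and set $\sigma=\beta_2/4$ and $r=\rho^{1-\sigma}$. Then $r^{1+\beta_2}\leq\rho^{1+\sigma}$.

If $B_r(x_0)\subset\Omega$, then (\ref{twoscale}) gives $\cE(x_0,\rho)\leq C\rho^{1+\sigma\beta_0}$. Otherwise $B_\rho(x_0)\subset B_{2r}(z)$ for some $z\in\partial\Omega$, and (\ref{bdry}) gives $\cE(x_0,\rho)\leq Cr^{1+\beta_2}\leq C\rho^{1+\sigma}$.

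In both cases $\cE(x_0,\rho)\leq C\rho^{1+\beta'}$, with $\beta'=\sigma\beta_0$. By Campanato's characterization, $u(\cdot,t_0)$ is bounded in $C^{1,\beta'}(\overline\Omega)$, uniformly in $t_0$. The estimate in time follows as in (\ref{interp}), with difference quotients taken in an interior cone. \qed

\section{Appendix}

We check that a continuous viscosity subsolution of (\ref{eq}) satisfies (S1) and (S2) with $K=\max(|h|_\infty,|f|_\infty)$. Supersolutions are treated by changing signs. Property (S1) is part of every definition, so only (S2) is in question.

\subsection{The usual definitions}

The test function in (S2) has zero gradient and zero Hessian at the contact point. For $\alpha>0$ the operator extends continuously by $0$ at $p=0$. For $\alpha=0$ the definition of \cite{JK} replaces it, at $p=0$, by an extreme eigenvalue of the Hessian. In both cases we get $\chi'(\bar t)\leq f(\bar x,\bar t)$.

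For general $\alpha>-1$, the condition on $k$ makes this test function admissible in the sense of Ohnuma and Sato \cite{OS}, and the conclusion is the same.

\subsection{The definition of Demengel}

For the definition of \cite{D}, property (S2) corresponds to Lemma 1 of that paper. We recall the argument, which does not use uniform ellipticity.

Increase $c$ and add $(t-\bar t)^2$ to $\chi$, so that the contact is strict on a closed cylinder $\overline B\times J$ centered at $(\bar x,\bar t)$. For $\xi$ close to $\bar x$, let $(x_\xi,t_\xi)$ maximize $u-\chi-c|x-\xi|^k$ on this cylinder. These points tend to $(\bar x,\bar t)$ as $\xi\to\bar x$.

If $x_\xi\neq\xi$ along a sequence $\xi\to\bar x$, then (S1) gives $\chi'(t_\xi)\leq K+o(1)$, because $k(1+\alpha)>2+\alpha$. Otherwise the function $g(x)=\max_{t\in J}(u(x,t)-\chi(t))$ satisfies $g(x)-g(\xi)\leq c|x-\xi|^k$ for all $x,\xi$ near $\bar x$. It is therefore constant near $\bar x$. In this situation the definition of \cite{D} requires that $\chi'(\bar t)\leq f(\bar x,\bar t)$.

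\end{document}
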